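# Cyclic sieving for promotion, two columns at a time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Rhoades's three cyclic sieving theorems for promotion on rectangular tableaux: standard, semistandard, and semistandard of fixed content. Matching parentheses in adjacent columns defines a vector space depending on a parameter $q$. A weighted cyclic shift of finite order acts on this space. It is promotion at $q=0$ and an element of $GL_k$ at $q=1$, and its trace does not depend on $q$. The proof uses no canonical bases, Hecke algebras, quantum groups or geometry.

## 1. Introduction

Let $\lambda=(b^a)$ be the rectangle with $a$ rows and $b$ columns. Put $n=ab$ and $\kappa=n(a-1)/2$. A *tableau* is a semistandard tableau of shape $\lambda$ with entries in $\{1,\dots,k\}$. Its *content* $\alpha=(\alpha_1,\dots,\alpha_k)$ records how often each entry occurs. We call $\alpha$ *$d$-periodic* if $\alpha_{j+d}=\alpha_j$ for all $j$, with indices modulo $k$.

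The *promotion* $\operatorname{pr}(T)$ of a tableau $T$ is defined as follows. Replace the entries $k$, which end the bottom row, by holes. Slide the holes to the northwest one at a time, starting with the westernmost. At each step the hole changes places with the larger of the entries immediately north and west of it, choosing north in a tie. Finally add $1$ to every entry and fill the holes with $1$'s.

Two textbook facts make this well defined. First, ignoring holes, rows remain weakly increasing and columns remain strictly increasing. Second, the $j$th hole ends in cell $(1,j)$. (If a hole moves north from $(p,i)$, the entry it brings down is at most the entry in $(p-1,i+1)$. So the next hole leaves row $p$ strictly east of column $i$.)

**Theorem 1** (Rhoades [11]). *Let $\zeta$ be a primitive $k$th root of unity, let $d\ge0$, and put $\omega=\zeta^d$. Then $\operatorname{pr}^k$ is the identity, and the following hold.*

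*(a) The number of tableaux fixed by $\operatorname{pr}^d$ is $\omega^{-\kappa}s_\lambda(1,\omega,\dots,\omega^{k-1})$.*

*(b) If $\alpha$ is $d$-periodic, the number of tableaux of content $\alpha$ fixed by $\operatorname{pr}^d$ is $\omega^{\kappa-\binom n2}K_{\lambda\alpha}(\omega)$, where $K_{\lambda\alpha}$ is the Kostka–Foulkes polynomial. In particular, it is $|K_{\lambda\alpha}(\omega)|$.*

*(c) If $k=n$, the number of standard tableaux fixed by $\operatorname{pr}^d$ is $f^\lambda(\omega)$, where $f^\lambda(t)=[n]_t!\big/\prod_{u\in\lambda}[h_u]_t$ and the $h_u$ are the hook lengths.*

Parts (c), (a) and (b) are the three main results of [11], Theorems 1.3, 1.4 and 1.5. Rhoades states (b) with the absolute value. Fontaine and Kamnitzer [2] were the first to remove it.

### Previous proofs

Rhoades shows that the long cycle permutes the Kazhdan–Lusztig basis and the dual canonical basis by promotion, up to signs. Later proofs for semistandard tableaux also rest on a deep basis. Fontaine and Kamnitzer [2] use the geometric Satake correspondence, and Shen and Weng [14] use the theta basis from cluster duality. Rush [12] gives a concise proof from Kashiwara's theory of global bases.

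For standard tableaux, Purbhoo [10] uses the Wronski map and Westbury [16] uses Lusztig's based modules. Diagrammatic bases handle standard tableaux with two or three rows [9], and semistandard tableaux with two columns ([5]; see also [13]).

The simplest earlier proof that I know for arbitrary rectangles is Westbury's second proof [17], which treats (c) only. He introduced an idea that we also use: a matrix of finite order over $\mathbb C(q)$ has constant eigenvalues, so it suffices to interpolate between promotion and the long cycle. He obtains his matrix from an action of the cactus group on the seminormal representations of the Hecke algebra. That action comes from quantum Schur–Weyl duality and Drinfeld's coboundary structure.

### What is new

We construct an interpolation directly, and for all semistandard tableaux at once. The operator is a monomial matrix: it adds $1$ modulo $k$ to every entry and multiplies by a power of $q$. Its finite order is immediate. It acts on a subspace defined by conditions on adjacent columns, so both the invariance of the subspace and the link with jeu de taquin are checked on two columns.

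The only representation theory needed is the following classical fact [4, Lectures 14–15]. Let $Y_j\in\mathfrak{gl}_k$ be the matrix unit sending $e_j$ to $e_{j+1}$.

> **(H)** The smallest subspace $E\subseteq(\bigwedge^a\mathbb C^k)^{\otimes b}$ that contains the highest weight vector $(e_1\wedge\dots\wedge e_a)^{\otimes b}$ and is stable under $Y_1,\dots,Y_{k-1}$ is a $GL_k$-module with character $s_\lambda$. In particular, $\dim E$ is the number of tableaux.

Write $E_\alpha$ for the weight spaces of $E$. Define $g\in GL_k$ by
$$ge_j=e_{j+1}\quad(j<k),\qquad ge_k=(-1)^{a-1}e_1 .$$

**Theorem 2.** *We have $\operatorname{pr}^k=\mathrm{id}$. If $\alpha$ is $d$-periodic, the number of tableaux of content $\alpha$ fixed by $\operatorname{pr}^d$ is $\operatorname{tr}(g^d\mid E_\alpha)$.*

Sections 2 and 3 prove this in three lemmas. Section 4 evaluates the traces to obtain Theorem 1. If $k<a$ there are no tableaux and the polynomials vanish, and the case $k=1$ is trivial. So we assume $k\ge\max(a,2)$.

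## 2. The space and the shift

A *filling* is a sequence $F=(C_1,\dots,C_b)$ of $a$-element subsets of $\{1,\dots,k\}$, called its columns. Writing each column in increasing order, the tableaux are the fillings with weakly increasing rows. Let $W$ be the $\mathbb C(q)$-vector space with the fillings as a basis. We write $O(q)$ for a vector whose coordinates vanish at $q=0$.

### Specialization

For a subspace $U\subseteq W$ and $c\in\mathbb C$, let $U(c)$ be the space of values at $q=c$ of those vectors in $U$ that have no pole at $c$. Call a list of vectors *good at $c$* if they have no pole at $c$ and their values there are linearly independent. We use two facts from linear algebra.

**(S1)** *Every subspace has a basis that is good at $c$.* Write any basis as the rows of a matrix. Choose a maximal minor of least order of vanishing at $c$, and multiply by the inverse of the corresponding submatrix. The result contains an identity matrix, and by Cramer's rule it has no pole at $c$.

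**(S2)** *If a linear combination of a good list has no pole at $c$, then neither do its coefficients.* Otherwise the most singular terms would give a linear relation among the values.

Thus a good basis of $U$ specializes to a basis of $U(c)$, and $\dim U(c)=\dim U$.

### Matching adjacent columns

Encode two adjacent columns by a word of length $k$. Its $j$th letter is $L$, $R$, $B$ or $N$ according as $j$ lies in the left column only, the right column only, both, or neither.

The two columns have weakly increasing rows exactly when every initial segment of the word has at least as many $L$'s as $R$'s. This says that the word is *balanced*: the $L$'s and $R$'s match as opening and closing parentheses. Call a filling *$i$-ordered* if the word of its columns $i,i+1$ is balanced.

To *flip* a matched pair is to exchange its $L$ and $R$, so that the two corresponding entries trade columns. For an $i$-ordered filling $G$, put
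$$\langle G\rangle_i=\sum_A q^{|A|}\,(G\text{ with the pairs in }A\text{ flipped})=G+O(q),$$
where $A$ runs over all sets of matched pairs in columns $i,i+1$. Define
$$M_i=\operatorname{span}\{\langle G\rangle_i: G\text{ is $i$-ordered}\},\qquad V=M_1\cap\dots\cap M_{b-1},$$
with $V=W$ if $b=1$. Flips preserve content, so $V=\bigoplus_\alpha V_\alpha$ is graded by content.

For calculations, regard words as noncommutative monomials and write
$$[x]=LxR+q\,RxL,\qquad\text{so that}\qquad [\ ]=LR+q\,RL .$$
A *matching* is an expression built from $B$, $N$ and the empty word by products and brackets. The vectors $\langle G\rangle_i$ are exactly the vectors of $W$ that consist of a matching in columns $i,i+1$ and a fixed choice of the other columns.

### Two operators

Let $F^+$ be obtained from $F$ by adding $1$ modulo $k$ to every entry. Let $S(F)$ be the set of indices of the columns that contain $k$. The *shift* is the linear map
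$$\rho F=q^{\sigma(S(F))}F^+,\qquad\text{where}\quad \sigma(S)=\sum_{i\in S}(2i-b-1).$$
During $k$ successive shifts, each column contains $k$ exactly $a$ times. Since $\sum_{i=1}^b(2i-b-1)=0$, we get
$$\rho^k=1. \tag{1}$$

A second operator serves only to show that $V$ is large enough. Put $\varphi=\varphi_1+\dots+\varphi_b$, where $\varphi_jF=0$ unless column $j$ contains $1$ but not $2$. In that case $\varphi_j$ changes this $1$ to a $2$ and multiplies by $q^h$. Here $h$ is the number of $1$'s minus the number of $2$'s in the columns to the right of column $j$.

**Lemma 3.** *The operators $\rho$ and $\varphi$ preserve each $M_i$, and hence preserve $V$.*

*Proof.* The fillings occurring in $\langle G\rangle_i$ have the same content and agree outside columns $i,i+1$. Below, $x,y,z$ denote matchings, possibly empty.

Up to a power of $q$ common to all these fillings, $\rho$ shifts the other columns and moves the last letter of the word to the front, with a factor $q$ for $R$ and $q^{-1}$ for $L$. So it sends matchings to matchings:
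$$xN\mapsto Nx,\qquad xB\mapsto Bx,$$
$$x[y]=xLyR+q\,xRyL\ \mapsto\ q\,RxLy+LxRy=[x]y .$$

For $j\ne i,i+1$, the operator $\varphi_j$ makes the same change, with the same factor, in every term of $\langle G\rangle_i$. So it preserves $M_i$. Up to a common power of $q$, the sum $\varphi_i+\varphi_{i+1}$ acts on the first two letters of the word by
$$LN\mapsto NL,\qquad RN\mapsto NR,\qquad BL\mapsto LB,\qquad BR\mapsto RB,$$
$$BN\mapsto LR+q\,RL,\qquad LR\mapsto q^{-1}NB,\qquad RL\mapsto NB,$$
and it kills the other nine pairs of letters. It therefore kills the matchings $Nz$, $BBz$ and $[Bx]z$. On the remaining matchings it acts by
$$
\begin{aligned}
BNz&\mapsto[\ ]z, &\qquad B[x]z&\mapsto[Bx]z, &\qquad [Nx]z&\mapsto N[x]z,\\
[\ ]z&\mapsto(q+q^{-1})NBz, & [[x]y]z&\mapsto NBx[y]z .
\end{aligned}
$$
For the last rule, the two terms of $[[x]y]$ that survive are $q\,LRxLyR+q\,RLxRyL$, and their image is $NBx(LyR+q\,RyL)$. In every case the image is a multiple of a matching. ∎

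At $q=1$, identify a filling with the tensor product of the increasing wedge products of its columns. Then $W(1)=(\bigwedge^a\mathbb C^k)^{\otimes b}$. The operator $\varphi$ becomes $Y_1$ and $\rho$ becomes $g$, because the sign in $ge_k$ cancels the sign from moving $e_1$ to the front of a wedge product.

**Lemma 4.** *We have $V(1)=E$, and $V(0)$ is the span of the tableaux.*

*Proof.* The filling whose columns all equal $\{1,\dots,a\}$ has no matched pairs, so it lies in $V$. By Lemma 3 and (1), $V(1)$ is stable under $g^{j-1}Y_1g^{1-j}=Y_j$ for $1\le j<k$. Hence $V(1)\supseteq E$.

The vectors $\langle G\rangle_i$ form a basis of $M_i$ that is good at $0$, so $M_i(0)$ is spanned by the $i$-ordered fillings. Hence $V(0)$ lies in the span of the fillings that are $i$-ordered for every $i$. These are the tableaux. Therefore
$$\dim E\le\dim V(1)=\dim V(0)\le\#\{\text{tableaux}\},$$
and the two ends are equal by (H). ∎

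## 3. At $q=0$ the shift is promotion

The mechanism is visible for $a=1$, $b=3$, $k=2$, where
$$v=(1,1,2)+q\,(1,2,1)+q^2(2,1,1)\in V,$$
$$\rho v=q^2(2,2,1)+q\,(2,1,2)+(1,2,2).$$
Moving $k$ one column west contributes a factor $q$ in $v$ and a factor $q^{-2}$ in $\rho$. So the term that survives at $q=0$ is the one in which $k$ has moved all the way west.

**Lemma 5.** *Let $T$ be a tableau of content $\alpha$. If $v\in V_\alpha$ and $v=T+O(q)$, then $\rho v=\operatorname{pr}(T)+O(q)$.*

*Proof.* Put $r=\alpha_k$. For an $r$-element set $S\subseteq\{1,\dots,b\}$ and $w\in W$, let $w_S$ be the part of $w$ supported on the fillings $F$ with $S(F)=S$.

*Step 1: moving one $k$ west.* Suppose that $i+1\in S$ and $i\notin S$, and let $S'$ be $S$ with $i+1$ replaced by $i$. If $G$ is $i$-ordered and $S(G)=S$, let $G'$ be obtained by flipping the matched pair that contains $k$ in columns $i,i+1$. We claim that, for any filling $F$ and integer $\ell$,
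$$v_S=q^\ell\bigl(F+O(q)\bigr)\quad\Longrightarrow\quad F\text{ is $i$-ordered and }\ v_{S'}=q^{\ell+1}\bigl(F'+O(q)\bigr). \tag{2}$$

Since $v\in M_i$, we can write $v=\sum c_G\langle G\rangle_i$. A filling $G$ that contributes to $v_S$ or $v_{S'}$ has $S(G)=S$ or $S(G)=S'$. The second is impossible, because a balanced word cannot end in $L$. When $S(G)=S$, separate the terms of $\langle G\rangle_i$ according to whether the pair containing $k$ is flipped. This gives
$$(\langle G\rangle_i)_S=G+O(q),\qquad(\langle G\rangle_i)_{S'}=q\bigl(G'+O(q)\bigr).$$
By the first equation and (S2), the coefficients $q^{-\ell}c_G$ of these $G$ have no pole at $0$. Evaluating at $0$ shows that $F$ is one of these $G$, and that $q^{-\ell}c_G$ has value $1$ for $G=F$ and $0$ otherwise. The second equation now gives (2).

*Step 2: the surviving term.* Let $S_0=\{b-r+1,\dots,b\}$, so that $v_{S_0}=T+O(q)$. Every $S$ is reached from $S_0$ by
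$$\ell(S)=\sum_{i\in S_0}i-\sum_{i\in S}i$$
moves of the kind in Step 1. By (2), for each $S$ there is a filling $F_S$, necessarily unique, with
$$v_S=q^{\ell(S)}\bigl(F_S+O(q)\bigr).$$
Moreover $F_{S_0}=T$, and $F_{S'}=(F_S)'$ for every move. Since $\sigma(S)=r(b-r)-2\ell(S)$, we have
$$\rho v=\sum_S q^{\,r(b-r)-\ell(S)}\bigl(F_S^++O(q)\bigr).$$
Now $\ell(S)\le r(b-r)$, with equality only for $S_1=\{1,\dots,r\}$. Hence $\rho v=F_{S_1}^++O(q)$.

*Step 3: comparison with jeu de taquin.* Run the slides that define $\operatorname{pr}(T)$. While the $j$th hole travels from column $b-r+j$ to column $j$, the other holes lie outside this range of columns. So each intermediate array gives a filling, if we read each column as a set and each hole as $k$. A step north does not change this filling.

Consider a step west in row $p$, in which an entry $y$ moves from column $i$ to column $i+1$. Columns increase strictly both before and after the step. So, in these two columns, the entries above row $p$ are less than $y$, and the entries below row $p$ lie strictly between $y$ and $k$. The word of the two columns before the step is therefore
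$$u\,L\,w\,R ,$$
where $u$ records the rows above $p$, the letter $L$ records $y$, the word $w$ records the rows below $p$, and $R$ records $k$. Those rows are weakly increasing, so $u$ and $w$ are balanced. Thus $y$ is matched with $k$, and the step is exactly the flip $F\mapsto F'$.

By induction, the filling at each stage is $F_S$, where $S$ is the set of columns that contain holes. At the end it is $F_{S_1}$, so $\operatorname{pr}(T)=F_{S_1}^+$. ∎

**Proof of Theorem 2.** By Lemma 4, for each tableau $T$ we can choose $v_T=T+O(q)$ in $V$, with the same content as $T$. These vectors form a basis of $V$ that is good at $0$. By Lemma 5 and (S2), the matrix of $\rho$ in this basis specializes at $q=0$ to the permutation matrix of $\operatorname{pr}$. So (1) gives $\operatorname{pr}^k=\mathrm{id}$.

If $\alpha$ is $d$-periodic, then $\rho^d$ preserves $V_\alpha$. By (1), the rational function $\operatorname{tr}(\rho^d\mid V_\alpha)$ is a sum of roots of unity, so it is constant. Computed in the basis $(v_T)$, its value at $q=0$ is the number of tableaux of content $\alpha$ fixed by $\operatorname{pr}^d$. Computed in a basis that is good at $1$, its value at $q=1$ is $\operatorname{tr}(g^d\mid E_\alpha)$, by Lemma 4 and (S2). ∎

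## 4. Evaluating the traces: proof of Theorem 1

**Part (a).** Both $\operatorname{pr}$ and $g$ rotate contents, so only $d$-periodic contents contribute to the fixed points of $\operatorname{pr}^d$ or to the trace of $g^d$. By Theorem 2, the number of fixed points is $\operatorname{tr}(g^d\mid E)$.

By Galois conjugation we may take $\zeta=\eta^2$ with $\eta=e^{\pi i/k}$. The eigenvalues of $g$ are the $k$th roots of $(-1)^{a-1}$, namely $\eta^{1-a}\zeta^j$ for $0\le j<k$. Since $s_\lambda$ is homogeneous of degree $n$,
$$\operatorname{tr}(g^d\mid E)=\eta^{(1-a)dn}s_\lambda(1,\omega,\dots,\omega^{k-1})=\omega^{-\kappa}s_\lambda(1,\omega,\dots,\omega^{k-1}).$$

**Part (b).** Let $m$ be the order of $\omega$. Replacing $d$ by $\gcd(d,k)$ changes neither the fixed points nor the periodic contents. So, keeping $\omega$, we may assume $k=dm$. Then $\nu=n/m=\alpha_1+\dots+\alpha_d$ is an integer.

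Choose generic $x_1,\dots,x_d\in\mathbb C$ and put $x_{j+d}=\omega x_j$, with indices modulo $k$. We compute $s_\lambda(x_1,\dots,x_k)$ in two ways.

First, let $D$ be the diagonal matrix whose $j$th entry is $1$ for $j>d$, and for $j\le d$ is
$$(-1)^{a-1}x_j^m=(-1)^{a-m}\,x_jx_{j+d}\cdots x_{j+(m-1)d}.$$
The monomial matrix $g^dD$ has $d$ cycles of length $m$. Since $g^k=(-1)^{a-1}$, the product of its entries along the $j$th cycle is $x_j^m$. So its eigenvalues are $x_1,\dots,x_k$. If $\gamma$ is a $d$-periodic content, $D$ acts on $E_\gamma$ by $(-1)^{(a-m)\nu}x^\gamma$. Taking the trace of $g^dD$ on $E$ gives
$$s_\lambda(x)=(-1)^{(a-m)\nu}\sum_{\gamma\ d\text{-periodic}}\operatorname{tr}(g^d\mid E_\gamma)\,x^\gamma. \tag{3}$$

Second, the Kostka–Foulkes polynomials are defined by $s_\lambda=\sum_\mu K_{\lambda\mu}(t)P_\mu(x;t)$. Writing out the Hall–Littlewood polynomials $P_\mu$ [8, III, (2.2) and §6], this reads
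$$s_\lambda(x)=\sum_\gamma K_{\lambda\gamma}(t)\,x^\gamma\prod_{\gamma_i>\gamma_j}\frac{x_i-tx_j}{x_i-x_j}.$$
Here $\gamma$ runs over the vectors in $\mathbb Z_{\ge0}^k$ with sum $n$, and $K_{\lambda\gamma}$ does not depend on the order of the parts of $\gamma$.

Put $t=\omega$. If $\gamma$ is not $d$-periodic, then $\gamma_{j+d}>\gamma_j$ for some $j$, and the product contains the factor $x_{j+d}-\omega x_j=0$. If $\gamma$ is $d$-periodic, then for each $i$ multiplication by $\omega$ permutes $\{x_j:\gamma_j<\gamma_i\}$, so the product is $1$. Thus
$$s_\lambda(x)=\sum_{\gamma\ d\text{-periodic}}K_{\lambda\gamma}(\omega)\,x^\gamma. \tag{4}$$
This is a form of the root-of-unity evaluation of Lascoux, Leclerc and Thibon [6].

The $x^\gamma$ in (3) and (4) are nonzero multiples of distinct monomials in $x_1,\dots,x_d$. Comparing coefficients gives
$$\operatorname{tr}(g^d\mid E_\alpha)=(-1)^{(a-m)\nu}K_{\lambda\alpha}(\omega).$$
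Finally, $\kappa-\binom n2=\frac m2(a-n)\nu$ and $n\nu=m\nu^2\equiv m\nu\pmod 2$. So $\omega^{\kappa-\binom n2}=(-1)^{(a-m)\nu}$, and Theorem 2 gives (b).

**Part (c).** Take $\alpha=(1^n)$ in (b). We use the classical formula $K_{\lambda,(1^n)}(t)=t^{\kappa'}f^\lambda(t)$, where $\kappa'=n(b-1)/2$ [8, III.6, Example 2]. The hook lengths sum to $n+\kappa+\kappa'$, so $f^\lambda$ is palindromic of degree $\binom n2-\kappa-\kappa'$. Hence
$$t^{\kappa-\binom n2}K_{\lambda,(1^n)}(t)=f^\lambda(t^{-1}).$$
The number of fixed points is therefore $f^\lambda(\omega^{-1})$. Being real, it equals its complex conjugate $f^\lambda(\omega)$. ∎

## 5. Remarks

**Evacuation.** The same argument counts fixed points for the dihedral action studied in [11, §7]. Let $\varepsilon$ reverse the order of the columns of a filling and replace each entry $j$ by $k+1-j$. On rectangular tableaux this is evacuation.

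On words, $\varepsilon$ reverses the letters and exchanges $L$ with $R$, so it sends $[x]$ to $[\varepsilon x]$. Hence $\varepsilon M_i=M_{b-i}$ and $\varepsilon V=V$. The definitions give $\varepsilon\rho\varepsilon=\rho^{-1}$, so $\varepsilon\rho^d$ is an involution and has constant trace on $V$. Since $E$ consists of symmetric tensors, $\varepsilon$ acts on it as $(-1)^\kappa w_0$, where $w_0e_j=e_{k+1-j}$. Comparing $q=0$ with $q=1$ gives
$$\#\{T:\varepsilon\operatorname{pr}^d(T)=T\}=(-1)^\kappa\operatorname{tr}(w_0g^d\mid E).$$
For $d=0$ this is the rectangular case of Stembridge's theorem [15].

**Sources of the construction.** The vectors $\langle G\rangle_i$ are, up to conventions, the Temperley–Lieb invariants of $U_q(\mathfrak{sl}_2)$; see [3]. The definitions of $V$ and $\varphi$ were suggested by quantum skew Howe duality [1]. The relation between slides and parenthesis matching in Step 3 of Lemma 5 is well known in crystal theory; see [7]. No result from these sources is used above. Unlike [11] and [12], we make no claim about the action of $g$ on a canonical basis, since Theorem 1 needs only its traces.
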